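\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hn}{\mathbb{H}^n}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\WF}{\mathrm{WF}_A}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Marstrand's theorem for analytic distances]{Marstrand's density theorem for analytic distances on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

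\begin{abstract}
Let $d$ be any homogeneous distance on a Carnot group of step two which is real analytic off the diagonal. We prove that if the $s$-density of a Radon measure with respect to $d$ exists and is positive and finite on a set of positive measure, then $s$ is an integer. Moreover, at almost every point of that set some tangent measure is a Haar measure of a homogeneous subgroup. In groups of arbitrary step we obtain the same conclusions under a curvature condition on the unit sphere, which holds for the Hebisch--Sikora distances.
\end{abstract}

\maketitle

\section{Introduction and Notation}\label{sec:intro}

The $s$-density of a Radon measure $\mu$ at a point $x$ of a metric space is the limit
$$
\Theta^s(\mu,x)=\lim_{r\to0}\frac{\mu(B(x,r))}{r^s},
$$
where $B(x,r)$ is the closed ball. Marstrand \cite{mar} discovered that in Euclidean space this limit can exist and be positive and finite on a set of positive measure only if $s$ is an integer. His theorem is the first step towards the rectifiability theorem of Preiss \cite{preiss}; see \cite{del} and \cite{mat}.

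Existence of the density depends on the exact shape of the balls, and so do the proofs. For norms on $\R^n$, Lorent \cite{lor} treated polytopes in the range $s\le2$, and Del Nin and Merlo \cite{dnm} treated all norms in the plane. Chousionis and Tyson \cite{ct} proved Marstrand's theorem for the Kor\'anyi metric on the Heisenberg group $\hn$, by adapting an argument of Kirchheim and Preiss \cite{kp}. They asked what happens for other metrics on $\hn$ and for other Carnot groups. Merlo \cite{merlo} observed that their argument works in any Carnot group if a power of the norm is a polynomial. For further work on the density problem with Kor\'anyi balls see \cite{cmt}, \cite{merlo} and \cite{mmp}. Our purpose is to remove the algebraic assumption on the norm.

We fix notation. A \emph{graded group} is a simply connected nilpotent Lie group $G$, identified with its Lie algebra by the exponential map, together with a splitting
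$$
G=G_1\oplus\dots\oplus G_\kappa,\qquad [G_i,G_j]\subset G_{i+j},
$$
where $G_j=\{0\}$ for $j>\kappa$. Carnot groups of step $\kappa$ are examples. The neutral element is $0$, the component of $x$ in $G_j$ is $x_j$, and the dilations are the automorphisms $\delta_rx=\sum_j r^jx_j$. A \emph{homogeneous subgroup} is a closed subgroup $H$ invariant under dilations, or equivalently a graded subalgebra $H_1\oplus\dots\oplus H_\kappa$. Its homogeneous dimension is the integer $Q(H)=\sum_j j\dim H_j$.

A \emph{homogeneous distance} is a left invariant metric $d$ on $G$ such that $d(\delta_rx,\delta_ry)=r\,d(x,y)$. We write $N(x)=d(0,x)$, and we call $d$ \emph{analytic} if $N$ is real analytic on $G\setminus\{0\}$. Given $s>0$, the blow-ups of a measure $\mu$ are
$$
\mu_{x,r}(E)=r^{-s}\mu(x\cdot\delta_rE).
$$
The weak limits of $\mu_{x,r_i}$ along sequences $r_i\to0$ are the \emph{tangent measures} of $\mu$ at $x$.

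Here is the main result. It covers every analytic homogeneous distance on $\hn$, on any other Carnot group of step two, and on parabolic space. The balls need not be convex or rotationally symmetric.

\begin{theorem}\label{main}
Let $G=G_1\oplus G_2$ be a graded group with an analytic homogeneous distance. Let $s>0$, and let $\mu$ be a Radon measure on $G$ such that $\Theta^s(\mu,\cdot)$ exists and is positive and finite on a set $E$ with $\mu(E)>0$. Then $s$ is an integer. Moreover, at $\mu$-a.e.\ point of $E$ some tangent measure of $\mu$ is a Haar measure of a homogeneous subgroup $H$ with $Q(H)=s$.
\end{theorem}

The second assertion is false for $C^\infty$ distances, see Example \ref{smooth}.

In higher step we need a curvature condition. For a homogeneous subgroup $H\neq\{0\}$ let $\Sigma_H=\{p\in H:N(p)=1\}$, and define $\gamma_H:\Sigma_H\to H^*$ by
$$
\gamma_H(p)(X)=\frac{d}{d\tau}\Big|_{\tau=0}N(p\cdot\tau X),\qquad X\in H.
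$$

\begin{definition}\label{nondeg}
An analytic homogeneous distance is \emph{nondegenerate} if $\gamma_H$ is an injective immersion for every homogeneous subgroup $H\ne\{0\}$.
\end{definition}

For a norm on $\R^n$ this says that the unit sphere is positively curved. Every graded group carries nondegenerate distances. The distances of Hebisch and Sikora \cite{hs}, whose unit balls are small Euclidean balls, are examples, and so are all analytic distances $C^2$-close to them (Proposition \ref{hebisch}).

\begin{theorem}\label{higher}
Both conclusions of Theorem \ref{main} hold in every graded group with a nondegenerate analytic homogeneous distance.
\end{theorem}

We have not been able to remove the nondegeneracy assumption when $\kappa\ge3$.

Both theorems reduce to statements about the following class of measures.

\begin{definition}
A Radon measure $\mu$ on $G$ is \emph{$s$-uniform} if $0\in\supp\mu$ and $\mu(B(x,r))=r^s$ for all $x\in\supp\mu$ and $r>0$. We denote the set of such measures by $\cU_s$.
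\end{definition}

If $N^m$ is a polynomial, the potentials $\int \exp(-\lambda d(x,y)^m)\,d\mu(y)$ are real analytic in $x$, and it follows that the support of a uniform measure is an analytic variety. This is the method of \cite{kp} and \cite{ct}. For a general analytic distance the kernel is singular on the diagonal, so the potentials need not be analytic at points of the support.

We use instead the balls $B(\delta_rh,r)$, whose centers move with the radius. A suitable average of their measures is analytic in $h$, because the singularity now stays at the origin. After repeated blow-up this shows that $\mu(B(x,r))=r^s$ also for centers $x$ near the support (Proposition \ref{moving}). In horizontal directions the triangle inequality allows us to move the center by almost a full radius, and this forces horizontal invariance. A first variation argument then handles the second layer. In higher step we use analytic wave front sets.

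Section \ref{sec:minimal} sets up the blow-up procedure. Theorems \ref{main} and \ref{higher} are proved in Sections \ref{sec:two} and \ref{sec:higher}. Section \ref{sec:examples} contains examples and questions.

\section{Minimal families of uniform measures}\label{sec:minimal}

In this section $d$ is a homogeneous distance on an arbitrary graded group.

\subsection{Blow-ups and homogeneous subgroups}

We use three standard facts; see \cite[Chapter 3]{del} and \cite[Section 2]{merlo}. Their proofs apply to any homogeneous distance.
\begin{itemize}
\item[(U1)] If $\mu\in\cU_s$, then $\mu(B(x,r))\le(2r)^s$ for all $x\in G$. Integrals of the form $\int g(d(x,y))\,d\mu(y)$ equal $s\int_0^\infty g(r)r^{s-1}dr$ for all $x\in\supp\mu$.
\item[(U2)] $\cU_s$ is compact and metrizable under weak convergence. If $\mu_i\to\mu$ in $\cU_s$, then every point of $\supp\mu$ is a limit of points $y_i\in\supp\mu_i$, and every accumulation point of such a sequence lies in $\supp\mu$.
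\item[(U3)] Two $s$-uniform measures with the same support are equal. This is Christensen's theorem \cite[Theorem 3.4]{mat}.
\end{itemize}

Call a subset of $\cU_s$ \emph{invariant} if together with $\nu$ it contains $\nu_{y,r}$ for all $y\in\supp\nu$ and $r>0$. The next result goes back to Preiss \cite{preiss}. For uniformity of the tangent measures in groups see \cite[Section 3]{ct}, and for invariance see \cite{mat05}; both are recalled in \cite[Section 2.2]{merlo}.

\begin{proposition}\label{tangents}
Let $\mu$ be a Radon measure on $G$. For $\mu$-a.e.\ $x$ at which $\Theta^s(\mu,x)$ exists and is positive and finite, the tangent measures of $\mu$ at $x$, divided by $\Theta^s(\mu,x)$, form a nonempty closed invariant subset of $\cU_s$.
\end{proposition}

By compactness and Zorn's lemma, every nonempty closed invariant subset of $\cU_s$ contains a minimal one. (Such families are analogous to Furstenberg's galleries \cite{fur}.) \emph{From now on we fix a minimal family $\cM\subset\cU_s$.} Tangent measures of members of $\cM$ at points of their supports again belong to $\cM$.

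Let $H$ be a homogeneous subgroup of least dimension which contains the support of some member of $\cM$. The members supported in $H$ form a closed invariant set, so all members are supported in $H$. We regard them as measures on $H$. By Proposition \ref{tangents}, Theorems \ref{main} and \ref{higher} will follow once we show that
\begin{equation}\label{goal}
\text{the members of $\cM$ are Haar measures of $H$,}
\end{equation}
since this forces $s=Q(H)$.

\begin{lemma}\label{null}
If $\mu\in\cM$ and $H'\subsetneq H$ is a homogeneous subgroup, then $\mu(H')=0$.
\end{lemma}

\begin{proof}
The measure $\mu$ is doubling on its support. If $\mu(H')>0$, there is therefore a point $y\in H'\cap\supp\mu$ with $\mu(B(y,r)\setminus H')=o(r^s)$. The tangent measures at $y$ are supported in $H'$, contrary to the choice of $H$.
\end{proof}

\subsection{Smooth functions and normals}

\begin{lemma}\label{flat}
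Let $\mu\in\cM$. If $F\in C^\infty(H)$ is constant on $\supp\mu$, then all derivatives of $F$ of positive order vanish on $\supp\mu$.
\end{lemma}

\begin{proof}
Say that a polynomial $P$ on $H$ is homogeneous of degree $m$ if $P\circ\delta_r=r^mP$. Suppose that a smooth function $F$ vanishes on the support of $\mu\in\cM$, and that its Taylor series at a point $x\in\supp\mu$ is not zero. Let $P$ be the nonzero homogeneous part of lowest degree $m$ in the Taylor series of $w\mapsto F(x\cdot w)$. Then $r^{-m}F(x\cdot\delta_rw)\to P(w)$ locally uniformly as $r\to0$. By (U2), $P$ vanishes on the support of each tangent measure of $\mu$ at $x$.

It thus suffices to show that no nonzero homogeneous polynomial vanishes on the support of a member of $\cM$. Suppose that $P$ is such a polynomial, of least possible degree $m$, and that it vanishes on $\supp\nu$. Fix $y\in\supp\nu$. The polynomial $w\mapsto P(y\cdot w)$ is the sum of $P(w)$ and homogeneous terms of lower degree. By the previous paragraph and the choice of $m$, the terms of lower degree are zero. Hence $\supp\nu$ lies in
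$$
H'=\{y\in H:P(y\cdot w)=P(w)\text{ for all }w\in H\}.
$$
This is a homogeneous subgroup. It is proper, because $P=P(0)=0$ on $H'$. This contradicts the choice of $H$.
\end{proof}

We identify all cotangent spaces of $H$ with $H^*$ by left translation. A covector $\xi\ne0$ is a \emph{normal} to a closed set $S\subset H$ at $y\in S$ if $\xi=d\varphi(y)$ for a smooth function $\varphi$ whose restriction to $S$ has a local maximum at $y$. Bony's theorem \cite{bony} states that a closed set is invariant under the flow of a smooth vector field which is annihilated by all its normals. We apply it to left invariant fields.

\begin{lemma}\label{bony}
If $X\in H$ is annihilated by every normal to a closed set $S\subset H$, then $S\cdot\tau X=S$ for all $\tau\in\R$.
\end{lemma}

\section{Moving the center, and the proof of Marstrand's theorem in step two}\label{sec:two}

From now on $d$ is analytic. The first two subsections apply in any step.

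\subsection{Balls centered off the support}

Let $\Omega$ be the set of those $h\in H$ for which $N(h)<1$ and
\begin{equation}\label{transversal}
\frac{\partial}{\partial r}\,d(\delta_rh,y)<1\qquad\text{whenever $y\in H$ and $d(\delta_rh,y)=r>0$.}
\end{equation}
By homogeneity it is enough to check \eqref{transversal} for $r=1$, when $y$ ranges over the compact set $h\cdot\Sigma_H$. Hence $\Omega$ is open. It contains $0$, and we let $\Omega_0$ be the connected component of $0$.

If $v\in H_1$, then $d(\delta_rv,\delta_{r'}v)=|r-r'|N(v)$. So the derivative in \eqref{transversal} is at most $N(v)$ when $h=v$, and
\begin{equation}\label{horizontal-ball}
\{v\in H_1:N(v)<1\}\subset\Omega_0.
\end{equation}

\begin{proposition}\label{moving}
If $\mu\in\cM$, then $\mu(B(\delta_rh,r))=r^s$ for all $h\in\Omega_0$ and $r>0$.
\end{proposition}

\begin{proof}
Let $h\in\Omega$ and $y\in H\setminus\{0\}$. The function $r\mapsto r-d(\delta_rh,y)$ is negative for small $r$ and positive for large $r$, and its derivative is positive at each zero. So it has exactly one zero, which we call $N_h(y)$. Put $N_h(0)=0$. Then
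$$
N_0=N,\qquad N_h\circ\delta_r=rN_h,\qquad \{N_h\le r\}=B(\delta_rh,r)\cap H.
$$
By the implicit function theorem, $N_h(y)$ is real analytic on $\Omega\times(H\setminus\{0\})$.

Fix $\lambda>0$ and define
$$
\Phi(h)=\int e^{-\lambda N_h(y)}\,d\mu(y),\qquad h\in\Omega.
$$
Given $h_0\in\Omega$, the functions $h\mapsto N_h(y)$, $y\in\Sigma_H$, extend holomorphically to a common complex neighborhood of $h_0$, with real part at least some $c>0$. This follows from the compactness of $\Sigma_H$. By homogeneity the integrand extends to the same neighborhood for every $y$, with modulus at most $e^{-c\lambda N(y)}$. Thus $\Phi$ is real analytic on $\Omega$. We show that its derivatives vanish at $0$.

Take linear coordinates on $H$ adapted to the grading, and for a multi-index $\alpha\ne0$ define $[\alpha]$ by $(\delta_rh)^\alpha=r^{[\alpha]}h^\alpha$. Let $f$ be a smooth function on $[0,\infty)$ with $f'\in C_c^\infty(0,\infty)$, and put
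$$
f_\alpha(t)=-\int_t^\infty r^{[\alpha]}f'(r)\,dr.
$$
We claim that, for $y\ne0$,
\begin{equation}\label{lagrange}
\partial_h^\alpha\big|_{h=0}\,f(N_h(y))=\partial_x^\alpha\big|_{x=0}\,f_\alpha(d(x,y)).
\end{equation}
This is a form of Lagrange's inversion formula. To prove it, note that for every smooth function $\chi$ on $\R$ the chain rule gives
$$
\partial_h^\alpha\big|_{h=0}\int f'(r)\chi\big(r-d(\delta_rh,y)\big)dr
=\partial_x^\alpha\big|_{x=0}\int r^{[\alpha]}f'(r)\chi\big(r-d(x,y)\big)dr .
$$
For small $h$ and $x$ we may take the argument of $\chi$ as the variable of integration on each side. Each integral is then the pairing of $\chi$ with a test function which depends smoothly on $h$ or $x$. So the identity persists when $\chi$ is the indicator function of $[0,\infty)$. In that case the two integrals are $f(\infty)-f(N_h(y))$ and $-f_\alpha(d(x,y))$, and \eqref{lagrange} follows.

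The function $f_\alpha$ is constant near $0$ and vanishes near infinity, so $f_\alpha\circ N\in C_c^\infty(H)$. Hence $F(x)=\int f_\alpha(d(x,y))\,d\mu(y)$ is smooth on $H$. It is constant on $\supp\mu$ by (U1), and Lemma \ref{flat} gives $\partial^\alpha F(0)=0$. Integrating \eqref{lagrange} we obtain
\begin{equation}\label{moments}
\int\partial_h^\alpha\big|_{h=0}\,f(N_h(y))\,d\mu(y)=0.
\end{equation}

By the chain rule and homogeneity, the integrand in \eqref{moments} has the form
$$
\sum_{i=1}^{|\alpha|}a_{\alpha,i}(y)\,N(y)^if^{(i)}(N(y)),
$$
where the $a_{\alpha,i}$ are bounded and do not depend on $f$. Choose $\eta\in C_c^\infty(\R)$ equal to $1$ near $0$, and apply \eqref{moments} to a function with derivative $-\lambda e^{-\lambda t}\eta(k^{-1}\log t)$. As $k\to\infty$, dominated convergence shows that \eqref{moments} holds for $f(t)=e^{-\lambda t}$. In other words, $\partial^\alpha\Phi(0)=0$.

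Thus $\Phi$ is constant on $\Omega_0$, for every $\lambda>0$. By uniqueness of Laplace transforms, the images of $\mu$ under $N_h$ and under $N$ coincide when $h\in\Omega_0$. This is the assertion.
\end{proof}

\subsection{The first layer}

We now use a touching point argument in the manner of Marstrand \cite{mar}.

\begin{proposition}\label{first-layer}
If $\mu\in\cM$ and $S=\supp\mu$, then $S\cdot v=S$ for every $v\in H_1$.
\end{proposition}

\begin{proof}
By Lemma \ref{bony} it suffices to show that all normals to $S$ annihilate $H_1$. Suppose that $\xi=d\varphi(y)$ is a normal at $y$ which does not. Then $\ell(p)=\xi(p_1)$ is a nonzero homomorphism from $H$ to $\R$, and
$$
\varphi(y\cdot\delta_rp)=\varphi(y)+r\ell(p)+O(r^2)
$$
locally uniformly in $p$. Hence a tangent measure $\nu\in\cM$ of $\mu$ at $y$ is supported in $\{\ell\le0\}$.

Let $v$ maximize $\ell$ on $H_1\cap\Sigma_H$, and normalize $\ell$ so that $\ell(v)=1$. For $p\in H$ we have $N(\delta_{1/k}(p^k))\le N(p)$ and $\delta_{1/k}(p^k)\to p_1$ as $k\to\infty$. Therefore $|\ell(p)|\le N(p_1)\le N(p)$. For $0<a<1$ it follows that
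$$
B(av,1)\cap\supp\nu\subset\{p\in B(0,2)\cap H:a-1\le\ell(p)\le0\}.
$$
The left side has $\nu$-measure $1$, by \eqref{horizontal-ball} and Proposition \ref{moving}. Letting $a\to1$ we get $\nu(\ker\ell)\ge1$, which contradicts Lemma \ref{null}.
\end{proof}

\subsection{The second layer}

The remaining step resembles the first variation argument for generalized varifolds in \cite{as}. Its starting point \eqref{kernel} includes a smooth version of the vanishing of nonlinear barycenters in \cite{dnm}.

\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{goal}. The subgroup generated by $H_1$ is $A=H_1\oplus[H_1,H_1]$. Choose a linear complement $Z$ of $[H_1,H_1]$ in $H_2$ and a Euclidean structure on $Z$. As $Z$ is central, $H$ is the direct product $A\times Z$.

Let $\mu\in\cM$. By Proposition \ref{first-layer} its support is invariant under right translations by $A$. Since $A$ is normal, the support is invariant under left translations by $A$ as well. These are isometries, so they preserve $\mu$ by (U3). Consequently
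$$
\mu=\cL_A\otimes\bar\mu,
$$
where $\cL_A$ is a fixed Haar measure of $A$ and $\bar\mu$ is a Radon measure on $Z$. If $Z=\{0\}$ we are done. Otherwise put $\sigma=(s-Q(A))/2$. By (U1),
\begin{equation}\label{growth}
\bar\mu(\{t:|t-x|\le\rho\})\le C\rho^\sigma\qquad\text{for all $x\in Z$ and $\rho>0$.}
\end{equation}

Choose $f\in C_c^\infty(0,\infty)$ with $s\int f(r)r^{s-1}dr=1$, and let
$$
k(t)=\int_Af(N(a\cdot t))\,d\cL_A(a),\qquad t\in Z.
$$
Then $k\in C_c^\infty(Z)$, and $k$ is even because $N(p^{-1})=N(p)$. The smooth function $x\mapsto\int f(d(x,y)/r)\,d\mu(y)$ equals $r^s$ on $\supp\mu$, and its derivatives vanish there by Lemma \ref{flat}. For $x\in Z$ it equals $r^{Q(A)}\int k((x-t)/r^2)\,d\bar\mu(t)$. We write $\rho=r^2$ and abbreviate $w=(x-t)/\rho$. Then
\begin{equation}\label{kernel}
\int k(w)\,d\bar\mu(t)=\rho^\sigma,\qquad\int\nabla k(w)\,d\bar\mu(t)=0
\end{equation}
for all $x\in\supp\bar\mu$ and $\rho>0$.

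For $x\in\supp\bar\mu$ define a linear map $T_\rho(x):Z\to Z$ by
$$
T_\rho(x)e=-\rho^{-\sigma}\int(\partial_ek)(w)\,w\;d\bar\mu(t).
$$
These maps are uniformly bounded by \eqref{growth}. Differentiating the first identity of \eqref{kernel} with respect to $\rho$ gives $\tr T_\rho(x)=\sigma$.

Let $L$ be the space of all $e\in Z$ such that every member of $\cM$ is invariant under translation along the line $\R e$. The members invariant along a given line in $Z$ form a closed invariant set. By minimality, $e$ belongs to $L$ as soon as one member of $\cM$ has this invariance. For $e\in L$, integration by parts and \eqref{kernel} give $T_\rho(x)e=e$.

Let $T$ be a weak* limit of $T_\rho$ in $L^\infty(\bar\mu)$ along a sequence $\rho\to0$. At $\bar\mu$-a.e.\ point, $T$ has trace $\sigma$ and is the identity on $L$. We claim that its range lies in $L$.

Let $\psi\in C_c^\infty(Z)$ and $e\in Z$. Since $\partial_ek$ is odd, the second identity of \eqref{kernel} implies
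$$
\iint(\psi(x)-\psi(t))\,(\partial_ek)(w)\,d\bar\mu(t)\,d\bar\mu(x)=0.
$$
On the support of the integrand, $\psi(x)-\psi(t)=\rho\langle\nabla\psi(x),w\rangle+O(\rho^2)$. Dividing by $\rho^{\sigma+1}$ and using \eqref{growth}, we find $\int\langle\nabla\psi,T_\rho e\rangle\,d\bar\mu=O(\rho)$. Hence
\begin{equation}\label{divfree}
\int\langle\nabla\psi,Te\rangle\,d\bar\mu=0.
\end{equation}
Let $x_0\in\supp\bar\mu$ be a Lebesgue point of $T$ with respect to $\bar\mu$, and let $\nu=\cL_A\otimes\bar\nu\in\cM$ be a tangent measure of $\mu$ at $x_0$. Apply \eqref{divfree} to $\psi((\cdot-x_0)/\rho)$ and multiply by $\rho^{1-\sigma}$. Passing to the limit along the scales which define $\nu$, with the help of \eqref{growth}, we obtain
$$
\int\langle\nabla\psi,T(x_0)e\rangle\,d\bar\nu=0\qquad\text{for all }\psi\in C_c^\infty(Z).
$$
So $\nu$ is invariant along $\R\,T(x_0)e$, and $T(x_0)e\in L$. This proves the claim.

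Thus $T$ is almost everywhere a projection onto $L$. Taking traces gives $\sigma=\dim L$, that is,
$$
s=Q(A)+2\dim L=Q(H'),\qquad\text{where }H'=A\times L.
$$
Finally, $\mu$ is the product of a Haar measure of $H'$ and a measure $m$ on a complement of $L$ in $Z$. Therefore
$$
r^s=\mu(B(0,r))\le Cr^s\,m(\{|t|\le Cr^2\})
$$
for all $r>0$, and $m$ has an atom at $0$. This means that $\mu(H')>0$, so $H'=H$ by Lemma \ref{null}. Hence $\mu$ is a Haar measure of $H$.
\end{proof}

\section{Groups of higher step}\label{sec:higher}

With three or more layers, the measure may still be spread over several layers after the first one has been dealt with. The trace identity then no longer determines $s$. Instead we compare two descriptions of the analytic singularities of $\mu$.

For a distribution $u$, let $\WF(u)$ be its analytic wave front set, and let $W_y(u)$ be the fiber of $\WF(u)$ over $y$ together with the zero covector. The set of pairs $(y,\xi)$ with $\xi\in W_y(u)$ is closed. We need two results from analytic microlocal analysis.

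The first is Kashiwara's watermelon theorem, which includes the microlocal form of Holmgren's theorem. See \cite[Theorem 8.5.6 and Section 9.6]{hor} and \cite{sj}.

\begin{theorem}\label{watermelon}
If $\xi$ is a normal to $\supp u$ at $y$, then $W_y(u)+\R\xi=W_y(u)$.
\end{theorem}

The second is the microlocal regularity theorem for analytic Radon transforms, which originates in work of Boman and Quinto \cite{bq}. We state the special case of the theorem of Mazzucchelli, Salo and Tzou \cite{mst} in which one integrates over the level sets of a function. The hypothesis is the Bolker condition for this transform.

\begin{theorem}\label{radon}
Let $X,Y\subset\R^n$ be open, $n\ge2$, and let $b$ be real analytic on $X\times Y$ with $d_yb\ne0$. For a compactly supported Radon measure $m$ on $Y$, define the distribution
$$
\cR m(x,r)=\partial_r\,m(\{y:b(x,y)\le r\}).
$$
Let $x_0\in X$ and $y_0\in Y$, and suppose that $y\mapsto(b(x_0,y),d_xb(x_0,y))$ is an injective immersion of $Y$. If $\cR m$ is real analytic near $(x_0,b(x_0,y_0))$, then $d_yb(x_0,y_0)\notin W_{y_0}(m)$.
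\end{theorem}

Let $\Lambda\subset H^*$ be the linear span of all normals to the supports of all members of $\cM$. If $\xi$ is a normal to $\supp\mu_{y,r}$ at $w$, then $\xi\circ\delta_{1/r}$ is a normal to $\supp\mu$ at $y\cdot\delta_rw$. Hence $\Lambda$ is invariant under dilations, and it splits as $\Lambda_1\oplus\dots\oplus\Lambda_\kappa$ with $\Lambda_j\subset H_j^*$.

Individual points of a support may have few normals or none. Minimality nevertheless makes the wave front set large at every point.

\begin{proposition}\label{wavefront}
We have $\Lambda\subset W_y(\mu)$ for all $\mu\in\cM$ and $y\in\supp\mu$.
\end{proposition}

\begin{proof}
Let $\Lambda'$ be a maximal graded subspace of $\Lambda$ which is contained in all the sets $W_y(\mu)$ with $\mu\in\cM$ and $y\in\supp\mu$. Suppose that $\Lambda'\ne\Lambda$, and let $j$ be the largest index with $\Lambda'_j\ne\Lambda_j$.

There are $\nu\in\cM$ and a normal $\xi=d\varphi(0)$ to $\supp\nu$ at $0$ whose component $\xi_j$ is not in $\Lambda_j'$. After subtracting a positive definite quadratic form from $\varphi$, we may assume that for some $a>0$ the maximum of $\varphi$ on $B(0,a)\cap\supp\nu$ is attained only at $0$.

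Fix $\mu\in\cM$ and $y\in\supp\mu$. Consider all limits of sequences $\mu_{y_i,r_i}$ with $y_i\in\supp\mu$, $y_i\to y$ and $r_i\to0$. They form a nonempty closed subset of $\cM$, which is invariant by (U2). By minimality it is all of $\cM$. So we can choose such a sequence with $\mu_{y_i,r_i}\to\nu$.

Let $w_i$ maximize $\varphi$ on $B(0,a)\cap\supp\mu_{y_i,r_i}$. By (U2), $w_i\to0$. For large $i$ the covector $\xi^i=d\varphi(w_i)$ is thus a normal to $\supp\mu_{y_i,r_i}$ at $w_i$, and $\xi^i\to\xi$. It follows that
$$
\eta^i=\sum_{l=1}^\kappa r_i^{\,j-l}\xi^i_l
$$
is a normal to $\supp\mu$ at the point $y_i'=y_i\cdot\delta_{r_i}w_i$, and $y_i'\to y$.

Theorem \ref{watermelon} gives $\Lambda'+\R\eta^i\subset W_{y_i'}(\mu)$. For $l>j$ we have $\xi_l^i\in\Lambda_l=\Lambda'_l$, so these terms can be dropped from $\eta^i$:
$$
\Lambda'+\R\sum_{l\le j}r_i^{\,j-l}\xi^i_l\subset W_{y_i'}(\mu).
$$
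The sum converges to $\xi_j$. Since the wave front set is closed, $\Lambda'+\R\xi_j\subset W_y(\mu)$. As $\mu$ and $y$ were arbitrary, this contradicts the maximality of $\Lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Again we prove \eqref{goal}. By (U3) it suffices to show that each $\mu\in\cM$ has support $S=H$.

If $H$ is a line in $G_j$, then $d^j$ is induced by a norm on $H$. Giving $H$ the weight $1$, we can apply Proposition \ref{first-layer}. So assume that $\dim H\ge2$.

Let $V$ be the set of all $g\in H$ such that $(\supp\nu)\cdot g=\supp\nu$ for every $\nu\in\cM$. It is a homogeneous subgroup of $H$, and $V\subset S$. By Lemma \ref{bony}, the annihilator of $\Lambda$ is contained in $V$. Hence every covector which vanishes on $V$ belongs to $\Lambda$.

If $S=V$, then $V=H$ by the choice of $H$, and we are done. Suppose instead that there is a point $y\in S\setminus V$. The coset $y\cdot V$ is a closed subset of $S$ which does not contain $0$, so $N$ attains on it a positive minimum $r_0$, at a point $p$. The differential $dN(p)\in H^*$ vanishes on $V$. By Proposition \ref{wavefront},
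\begin{equation}\label{singular}
dN(p)\in W_p(\mu).
\end{equation}

We now apply Theorem \ref{radon} to $b=d$ on the sets
$$
X=\{x\in H:N(x)<r_0/4\},\qquad Y=\{y\in H:r_0/2<N(y)<2r_0\},
$$
with $x_0=0$ and $y_0=p$. Homogeneity gives $d_yb\ne0$. For $q\in\Sigma_H$ we have $b(x,\delta_rq)=rN(q^{-1}\cdot\delta_{1/r}x)$, and therefore
$$
\big(b(0,\delta_rq),\,d_xb(0,\delta_rq)\big)=\big(r,\;r\,\gamma_H(q^{-1})\circ\delta_{1/r}\big).
$$
By nondegeneracy this is an injective immersion as a function of $(r,q)$.

Let $m=\chi\mu$, where $\chi\in C_c^\infty(Y)$ is nonnegative and equals $1$ near $\{N=r_0\}$. For $(x,r)$ near $(0,r_0)$ the point $\delta_{1/r}x$ lies in $\Omega_0$, so Proposition \ref{moving} gives
$$
\cR m(x,r)=\partial_r\,\mu(B(x,r))=sr^{s-1}.
$$
This function is real analytic. Hence $dN(p)\notin W_p(m)=W_p(\mu)$, which contradicts \eqref{singular}.
\end{proof}

\section{Examples and discussion}\label{sec:examples}

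\subsection{Analytic distances}

Sums of analytic homogeneous distances are again analytic homogeneous distances, whereas the polynomial property is easily lost.

\begin{example}
Write points of $\hn$ as $(z,t)$, so that the Kor\'anyi norm is $(|z|^4+t^2)^{1/4}$. The distance of negative type introduced by Lee and Naor \cite{ln} is given by
$$
N(z,t)^2=|z|^2+\sqrt{|z|^4+t^2}.
$$
It is analytic, so Theorem \ref{main} applies. No power of $N$ is a polynomial. Indeed, $N^{2m}=P_m+R_m\sqrt{|z|^4+t^2}$ with polynomials $P_m$ and $R_m\ne0$, and the square root is not a rational function.
\end{example}

Now let $G$ be any graded group, with a Euclidean norm for which the layers are orthogonal. Hebisch and Sikora \cite{hs} proved that for small $\ve>0$ the Euclidean ball of radius $\ve$ is the unit ball of a homogeneous distance $d_\ve$.

\begin{proposition}\label{hebisch}
For all sufficiently small $\ve$ the distance $d_\ve$ is analytic and nondegenerate. Every analytic homogeneous distance whose norm is sufficiently $C^2$-close to that of $d_\ve$ near the unit sphere is also nondegenerate.
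\end{proposition}

\begin{proof}
The norm solves $\sum_j|x_j|^2N^{-2j}=\ve^2$, so it is analytic by the implicit function theorem.

The map $x\mapsto x/\ve$ commutes with dilations, and it is an isomorphism from $G$ onto the group whose bracket is $\ve[\cdot,\cdot]$. We may therefore keep the Euclidean unit ball fixed and let the bracket tend to zero. This does not change the family of graded subalgebras $H$, which is compact in each dimension. As $\ve\to0$, the maps $\gamma_H$ converge in $C^1$, uniformly in $H$, to the maps
$$
p\mapsto\frac{\langle p,\cdot\rangle}{\sum_jj|p_j|^2}
$$
on the Euclidean unit sphere of $H$. These are embeddings. Embeddings of compact manifolds are stable under $C^1$ perturbations, uniformly over compact families, and both assertions follow.
\end{proof}

\subsection{The role of the hypotheses}

Smoothness of the distance does not guarantee flat tangent measures. For related examples in parabolic space see \cite{mmp}.

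\begin{example}\label{smooth}
Let $G=\R\times\R$ be abelian, with $\delta_r(x,t)=(rx,r^2t)$. Let $K$ be a convex body with $C^\infty$ boundary, symmetric in both axes, whose boundary contains the segment $[-1,1]\times\{1\}$. Then $\delta_aK+\delta_{1-a}K\subset aK+(1-a)K=K$ for $0<a<1$. So $K$ is the unit ball of a homogeneous distance. Its norm is smooth off the origin, and $N(x,t)=|t|^{1/2}$ whenever $|x|\le|t|^{1/2}$.

Choose $g:\R\to\R$ with $|g(t)-g(t')|\le|t-t'|^{1/2}$, whose oscillation on each interval $I$ of length at most $1$ is at least $c|I|^{1/2}$. A small multiple of a Weierstrass function of exponent $1/2$ will do. The image of Lebesgue measure under $t\mapsto(g(t),t)$ has $2$-density $2$ at each point of its support. All its tangent measures are supported on graphs of nonconstant functions of $t$, and no such graph is a homogeneous subgroup.
\end{example}

In this example the exponent is still an integer, which leaves the following question.

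\begin{question}
Must $s$ be an integer in Theorem \ref{main} if $N$ is only of class $C^\infty$ off the origin?
\end{question}

Propositions \ref{moving}, \ref{first-layer} and \ref{wavefront} hold for every analytic distance on every graded group. Nondegeneracy was used only to apply Theorem \ref{radon} at the point $p$. It is not needed when $H$ is generated by its first layer, since Proposition \ref{first-layer} then gives \eqref{goal} directly. For instance, on a Carnot group $G$ of any step with an analytic homogeneous distance, $\cU_s$ is empty for $Q(G)-1<s<Q(G)$. Indeed, $s\le Q(H)$ forces $H=G$ in this range.

\begin{question}
Does Marstrand's theorem hold for every analytic homogeneous distance on every Carnot group?
\end{question}

\end{document}
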